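\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CIS}[1]{\llbracket#1\rrbracket}
\newcommand{\belt}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Two-antecedental completeness via residuals]%
{A short proof of the two-antecedental completeness \\ of the gaussoid axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
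Boege proved that every minimal gaussoid extension of at most two conditional
independence statements is realized by rational positive-definite matrices
arbitrarily close to the identity. We give a short, self-contained proof of
this theorem by linear algebra. All realizations come from one construction:
adjoin a variable which is uncorrelated with a prescribed space of regression
residuals and is otherwise generic. Unwanted independences are then linear
relations among at most three residuals, and these are excluded by counting
non-zero terms in each coordinate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Conditional independence (CI) statements about a random vector constrain one
another, and the inference problem asks for the rules by which they do so.
No finite list of rules covers all numbers of variables, neither for discrete
distributions~\cite{StudenyNonfinite} nor for Gaussian
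ones~\cite{Simecek,Sullivant}. The rules with at most two antecedents, however,
are understood in both settings. Studený~\cite{StudenyTwo} showed that in the
discrete case they follow from the semigraphoid axioms. Boege~\cite{Boege}
showed that for elementary CI~statements about regular Gaussians they follow
from the gaussoid axioms of Lněnička and Matúš~\cite{Matus,LM}. He deduced this
from a realizability theorem, reproduced below as Theorem~\ref{MainThm}.

The proof in~\cite{Boege}, which is the only one we know of, has several
layers. Pairs of statements to which an axiom applies are handled through the
realizability of graphical models~\cite{LM} and an embedding lemma. The other
pairs are brought into three normal forms by the hyperoctahedral group. This
group does not preserve positive-definiteness, so its effect on all principal
and almost-principal minors is computed, and each normal form is realized over
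a function field near every diagonal sign matrix. For each normal form, the
unwanted statements are then excluded type by type, by locating a monomial
which survives in the corresponding minor.

The proof given here uses only positive-definite matrices and expands no
determinant. Once the covariance matrix of the variables other than $i$ is
fixed, a statement $(ij|K)$ is a \emph{linear} condition on the $i$th row:
variable $i$ must be uncorrelated with the residual of $j$ after regression
on~$K$. Two such conditions imply a third only if three residuals are linearly
dependent. For a generic matrix near the identity, a short count shows that
this happens only in the configuration described by the gaussoid axioms. The
same construction therefore serves whether or not an axiom applies.

The construction is modeled on principal extensions of
matroids~\cite[Section~7.2]{Oxley}. Its unconstrained case is an instance of
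the dependent sum in~\cite[Lemma~5.4]{Boege}, and Lemmas~6.3 and~6.4 of that
paper also enforce a statement by solving a linear equation in one row. The
related question of which statements survive a generic change of variances or
covariances is studied by Leonelli~\cite{Leonelli}. The description of the
axioms by belts is due to Boege and Kahle~\cite{BK}, and the recursions for
residuals are classical~\cite{Yule,Cochran}. What we add is the reduction to
linear relations among residuals and their analysis in Lemma~\ref{Relations}.
The proof does not depend on any of the cited results.

Section~\ref{sec:Prelim} fixes notation and Section~\ref{sec:MainResult} states
the theorem. The two tools occupy Sections~\ref{sec:Residuals}
and~\ref{sec:Extension}, and Section~\ref{sec:Proof} combines them.
Section~\ref{sec:Remarks} illustrates the construction and its limits.

\section{Preliminaries}
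\label{sec:Prelim}

Let $N$ be a finite set. We write unions by juxtaposition and do not
distinguish an element from its singleton. A \emph{CI~statement} $(ij|K)$
consists of an unordered pair of distinct \emph{endpoints} $i,j \in N$ and a
set $K \subseteq N \setminus ij$. These statements form the set~$\A_N$, and
$\A_M \subseteq \A_N$ for $M \subseteq N$. A symmetric positive-definite
$N \times N$ matrix $\Sigma$ \emph{realizes} the set
\[
  \CIS{\Sigma} := \{ (ij|K) \in \A_N : \det \Sigma_{iK,jK} = 0 \},
\]
which lists the conditional independences of a Gaussian vector with covariance
matrix~$\Sigma$. We call $\G G \subseteq \A_N$ \emph{attainable on $N$} if
every neighborhood of the identity matrix contains a rational
positive-definite $\Sigma$ with $\CIS{\Sigma} = \G G$.

The \emph{dual} of $(ij|K)$ is $(ij|K')$, where $K' = N \setminus ijK$. We have
$(ij|K) \in \CIS{\Sigma}$ if and only if there is a vector $v \neq 0$ such that
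$v$ vanishes on $iK'$ and $\Sigma v$ vanishes on~$iK$. Written in terms of
$w = \Sigma v$, this is the condition for $(ij|K') \in \CIS{\Sigma^{-1}}$.
Thus $\Sigma^{-1}$ realizes the dual of $\CIS{\Sigma}$, as
in~\cite[Lemma~1]{LM}. Inversion is continuous, fixes the identity and
preserves rationality and positive-definiteness, so the dual of an attainable
set is attainable.

A set $\G G \subseteq \A_N$ is a \emph{gaussoid} if membership in $\G G$ obeys
\begin{align}
  (ij|L) \wedge (ik|jL) &\;\Leftrightarrow\; (ik|L) \wedge (ij|kL),
    \label{G1} \tag{G1} \\
  (ij|kL) \wedge (ik|jL) &\;\Leftrightarrow\; (ij|L) \wedge (ik|L),
    \label{G2} \tag{G2} \\
  (ij|L) \wedge (ij|kL) &\;\Rightarrow\; (ik|L) \vee (jk|L)
    \label{G3} \tag{G3}
\end{align}
whenever $i,j,k$ are distinct and $L \subseteq N \setminus ijk$.
Following~\cite{BK}, we call the set
\[
  \belt{i,jk|L} := \{ (ij|L),\ (ij|kL),\ (ik|L),\ (ik|jL) \}
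\]
a \emph{belt}. The antecedents of each axiom are two members of a belt. Axioms
\eqref{G1} and \eqref{G2} say exactly that two members with different endpoint
pairs imply the whole belt. Two such members determine $i$, $jk$ and $L$, so
they lie in no other belt. Hence each belt satisfies \eqref{G1} and \eqref{G2}.
It visibly satisfies \eqref{G3} too, so belts are gaussoids.

\section{Statement of the main result}
\label{sec:MainResult}

A \emph{minimal gaussoid extension} of $\G B \subseteq \A_N$ is an
inclusion-minimal gaussoid containing~$\G B$.

\begin{theorem}[{Boege~\cite[Theorem~3.3]{Boege}}] \label{MainThm}
Let $N$ be a finite set and $\G B \subseteq \A_N$ with $|\G B| \le 2$. Each
minimal gaussoid extension of $\G B$ is attainable, that is, it has rational
positive-definite realizations in every neighborhood of the identity matrix.
\end{theorem}

Completeness of the axioms follows by the argument used
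in~\cite{StudenyTwo,Boege}.

\begin{corollary} \label{Complete}
Let $\G B, \G C \subseteq \A_N$ with $|\G B| \le 2$. If the rule
$\bigwedge \G B \Rightarrow \bigvee \G C$ holds for all rational
positive-definite matrices, then it holds for all gaussoids.
\end{corollary}

\begin{proof}
A gaussoid containing $\G B$ contains a minimal gaussoid extension of~$\G B$.
By the theorem this extension obeys the rule, so it meets~$\G C$.
\end{proof}

The principal minors of a rational positive-definite matrix are non-zero in
each field of characteristic zero and positive in each ordered field. The
corollary therefore also applies to rules which are valid for the algebraic or
the positive Gaussians of~\cite{Boege} over such fields.

The gaussoids to be realized are easily listed.

\begin{lemma} \label{Shapes}
Let $\G G$ be a minimal gaussoid extension of $\G B$, where $|\G B| \le 2$.
Then either $\G G$ is a belt, or $\G G = \G B$ and no belt contains two members
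of~$\G B$.
\end{lemma}

\begin{proof}
If no belt contains two members of $\G B$, then no axiom applies and
$\G G = \G B$. Otherwise $\G B$ consists of two members of a belt. If their
endpoint pairs differ, then $\G G$ contains that belt. If not, write
$\G B = \{(ij|L), (ij|kL)\}$. By \eqref{G3}, $\G G$ contains $(ik|L)$ or
$(jk|L)$, and hence $\belt{i,jk|L}$ or $\belt{j,ik|L}$. In each case there is a
belt between $\G B$ and $\G G$, and it equals $\G G$ by minimality.
\end{proof}

\section{Residuals and their linear relations}
\label{sec:Residuals}

Let $\Sigma$ be positive-definite, $p \in N$ and $R \subseteq N \setminus p$.
The \emph{residual} $r_{p|R}$ is the unique vector $r \in \R^N$ such that
\[
  r_p = 1, \qquad r \text{ vanishes outside } pR, \qquad
  \Sigma r \text{ vanishes on } R.
\]
We call $p$ its \emph{head}. Its entries on $R$ are
$-\Sigma_{R,R}^{-1}\Sigma_{R,p}$, so it is continuous in $\Sigma$ and rational
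if $\Sigma$ is. For $q \notin R$, Schur's formula gives the \emph{partial
covariance}
\[
  \sigma_{pq|R} := (\Sigma r_{p|R})_q
  = \Sigma_{q,p} - \Sigma_{q,R}\Sigma_{R,R}^{-1}\Sigma_{R,p}
  = \frac{\det \Sigma_{qR,pR}}{\det \Sigma_{R,R}},
\]
where $q$ and $p$ index the first row and column of $\Sigma_{qR,pR}$. It is
symmetric in $p$ and $q$ and positive for $p = q$. For $p \neq q$ it vanishes
exactly when $(pq|R) \in \CIS{\Sigma}$. For $k \notin pqR$ we have
\begin{align}
  r_{p|kR} &= r_{p|R} - \frac{\sigma_{pk|R}}{\sigma_{kk|R}}\, r_{k|R},
    \label{eq:rec} \\
  \sigma_{pq|kR} &= \sigma_{pq|R}
    - \frac{\sigma_{pk|R}\,\sigma_{qk|R}}{\sigma_{kk|R}}.
    \label{eq:cov}
\end{align}
Indeed, the right side of \eqref{eq:rec} has the three properties which define
$r_{p|kR}$, and \eqref{eq:cov} follows by applying $\Sigma$ and taking
coordinate~$q$.

Call $p$ \emph{free} for $\Sigma$ if it is not an endpoint of any statement
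in~$\CIS{\Sigma}$. By \eqref{eq:rec}, coordinate $k$ of $r_{p|kR}$ is
$-\sigma_{pk|R}/\sigma_{kk|R}$. Together with the definitions, this shows that
a residual $r = r_{p|R}$ with a free head satisfies, for every $m \neq p$,
\begin{equation} \label{eq:support}
  r_m \neq 0 \;\Leftrightarrow\; m \in R
  \qquad\text{and}\qquad
  (\Sigma r)_m \neq 0 \;\Leftrightarrow\; m \notin R.
\end{equation}

\begin{lemma} \label{Relations}
The following hold for all $\Sigma$ sufficiently close to the identity.
\begin{enumerate}
\item If $j$ is free and $r_{p|R}$ is a multiple of $r_{j|K}$, then
$(p,R) = (j,K)$.
\item Suppose that $\CIS{\Sigma} = \emptyset$ and that three distinct pairs
$(p_s,R_s)$, $s = 1,2,3$, have linearly dependent residuals. Then these pairs
are among $(j,L)$, $(j,kL)$, $(k,L)$, $(k,jL)$ for some $j \neq k$ and
$L \subseteq N \setminus jk$.
\end{enumerate}
\end{lemma}

\begin{proof}
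At the identity, $r_{p|R}$ is the $p$th unit vector. There are finitely many
residuals, so by continuity the identity has a neighborhood in which residuals
with pairwise distinct heads are linearly independent. Let $\Sigma$ lie in it.

(1) The heads coincide by the choice of $\Sigma$, and then $R = K$ by
\eqref{eq:support}.

(2) By the choice of $\Sigma$, the set $H = \{p_1,p_2,p_3\}$ has at most two
elements. Take a non-trivial relation and apply $\Sigma$ to it:
\[
  \sum_{s=1}^3 c_s\, r_{p_s|R_s} = 0, \qquad
  \sum_{s=1}^3 c_s\, \Sigma r_{p_s|R_s} = 0.
\]
All $c_s$ are non-zero by~(1). Consider a coordinate $m \notin H$. By
\eqref{eq:support}, its non-zero terms are those with $m \in R_s$ in the first
sum and those with $m \notin R_s$ in the second. A vanishing sum cannot have
exactly one non-zero term, so $m$ lies in all three sets $R_s$ or in none. Thus
$L = R_s \setminus H$ does not depend on~$s$. If $H$ were a singleton, the three
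pairs would be equal. Hence $H = jk$ with $j \neq k$, and the claim follows.
\end{proof}

\section{Adjoining one variable}
\label{sec:Extension}

Fix $i \in N$ and a rational positive-definite matrix $\Gamma$ on
$M = N \setminus i$. For a linear subspace $W \subseteq \Q^M$ put
\[
  \G E(W) := \{ (ip|R) \in \A_N : r_{p|R} \in W \},
\]
where the residuals are those of~$\Gamma$.

\begin{lemma} \label{Extension}
Suppose that $p$ is free for $\Gamma$ whenever $r_{p|R} \in W$. Then
$\CIS{\Gamma} \cup \G E(W)$ is realized by rational positive-definite matrices
on $N$ arbitrarily close to
$\left(\begin{smallmatrix} 1 & 0 \\ 0 & \Gamma \end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
Let $W^\perp \subseteq \Q^M$ be the orthogonal complement for the standard
inner product. For each residual $r \notin W$, the equation $u^T r = 0$ defines
a proper subspace of $W^\perp$, and finitely many proper subspaces cannot cover
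a rational vector space. So there is $u \in W^\perp$ such that
$u^T r_{p|R} = 0$ if and only if $r_{p|R} \in W$. For small rational $\eps > 0$
the matrix
\[
  \Sigma = \begin{pmatrix} 1 & \eps u^T \\ \eps u & \Gamma \end{pmatrix},
\]
whose first index is $i$, is rational and positive-definite.

A statement which does not mention $i$ holds for $\Sigma$ if and only if it
holds for~$\Gamma$. For $pR \subseteq M$, the residual of $\Sigma$ is that of
$\Gamma$ padded with a zero, so $\sigma_{pi|R} = \eps\, u^T r_{p|R}$. Hence the
statements with endpoint $i$ which hold for $\Sigma$ are those in~$\G E(W)$.
The remaining statements have the form $(pq|iR)$, and \eqref{eq:cov} gives
\[
  \sigma_{pq|iR} = \sigma_{pq|R}
    - \eps^2\, \frac{(u^T r_{p|R})(u^T r_{q|R})}{\sigma_{ii|R}}.
\]
The first term is independent of $\eps$, and $\sigma_{ii|R} \to 1$ as
$\eps \to 0$. If the first term is non-zero, then so is $\sigma_{pq|iR}$ for
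small~$\eps$. If it is zero, then neither $p$ nor $q$ is free for $\Gamma$, so
$r_{p|R}, r_{q|R} \notin W$ and the second term is non-zero. Thus for all small
$\eps > 0$ none of the finitely many statements $(pq|iR)$ holds.
\end{proof}

\section{Proof of the main theorem}
\label{sec:Proof}

We apply Lemma~\ref{Extension} with $W$ spanned by zero, one and two residuals.
Each time, $\Gamma$ can be taken arbitrarily close to the identity. Then
Lemma~\ref{Relations} applies to $\Gamma$, and the extended matrix is
arbitrarily close to the identity as well.

\begin{lemma} \label{Zero}
The empty set is attainable on every ground set.
\end{lemma}

\begin{proof}
This is trivial for $|N| \le 1$. Residuals are non-zero, so
Lemma~\ref{Extension} with $W = 0$ provides the induction step.
\end{proof}

\begin{lemma} \label{One}
Every singleton is attainable, and so is every pair of statements without a
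common endpoint.
\end{lemma}

\begin{proof}
Let $(ij|K) \in \A_N$. Suppose that $\G H$ is attainable on $N \setminus i$ and
has no statement with endpoint~$j$. Realize $\G H$ by $\Gamma$ and let $W$ be
spanned by~$r_{j|K}$. Then $\G E(W) = \{(ij|K)\}$ by Lemma~\ref{Relations}(1),
so $\G H \cup \{(ij|K)\}$ is attainable by Lemma~\ref{Extension}.

With $\G H = \emptyset$ this settles singletons, on all ground sets. Now
consider $\{(ij|K), (kl|L)\}$ with $ij \cap kl = \emptyset$. Passing to the dual
if necessary, we may assume that $i \notin L$. Then $\G H = \{(kl|L)\}$ is a
singleton on $N \setminus i$, and the first paragraph applies again.
\end{proof}

\begin{lemma} \label{Two}
Every belt is attainable, and so is every pair of statements which have a
common endpoint but lie in no common belt.
\end{lemma}

\begin{proof}
Let $\G B = \{(ij|K), (ik|L)\}$ consist of two distinct statements, where
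$j = k$ is allowed. By Lemma~\ref{Zero}, choose $\Gamma$ on $N \setminus i$ with
$\CIS{\Gamma} = \emptyset$, and let $W$ be spanned by $r_{j|K}$ and~$r_{k|L}$.
All heads are free, so Lemma~\ref{Extension} realizes~$\G E(W)$. This set
contains $\G B$, and by Lemma~\ref{Relations}(2) any further member of it lies
in a belt containing~$\G B$.

If no belt contains $\G B$, this gives $\G E(W) = \G B$. To obtain the belt
$\belt{i,jk|L}$, take $\G B = \{(ij|L), (ik|L)\}$. No other belt contains
$\G B$, so $\G E(W) \subseteq \belt{i,jk|L}$. Equality holds because
$r_{j|kL}, r_{k|jL} \in W$ by~\eqref{eq:rec}.
\end{proof}

These three lemmas cover every gaussoid listed in Lemma~\ref{Shapes}, which
proves Theorem~\ref{MainThm}. \qed

\section{Remarks and examples}
\label{sec:Remarks}

\begin{example}[An explicit realization]
Let $N = 1234$ and $\G B = \{(12|), (12|34)\}$. Take $i = 1$ and let $\Gamma$ on
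$234$ have unit diagonal and all other entries equal to a small rational
$t > 0$, so that $\CIS{\Gamma} = \emptyset$. The residuals
$r_{2|\emptyset} = (1,0,0)$ and
$r_{2|34} = \bigl(1, -\tfrac{t}{1+t}, -\tfrac{t}{1+t}\bigr)$ span the plane
orthogonal to $u = (0,1,-1)$. Hence
\[
  \Sigma = \begin{pmatrix}
    1 & 0 & \eps & -\eps \\
    0 & 1 & t & t \\
    \eps & t & 1 & t \\
    -\eps & t & t & 1
  \end{pmatrix}
\]
realizes $\G B$ for all sufficiently small $\eps > 0$.
\end{example}

\begin{example}[Three statements]
The gaussoid $\{(13|24), (23|), (34|1)\}$ is shown in~\cite[Section~7]{Boege} to
have no realization near the identity, so Theorem~\ref{MainThm} fails for three
statements. Residuals explain this without computation. The statements require
the row $\Sigma_{3,124}$ to annihilate $r_{1|24}$, $r_{2|\emptyset}$
and~$r_{4|1}$. These have distinct heads, so near the identity they form a basis
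of~$\R^{\{1,2,4\}}$. The row is then zero, and $(13|)$ holds as well.
\end{example}

\begin{remark}
The proof uses only linear algebra over an infinite field and the continuity of
rational functions. It is therefore valid over any ordered field, with
positive-definiteness understood as positivity of the principal minors. Apply
it over $\Q(t)$ with $t$ a positive infinitesimal, and choose a realization
whose entries differ from those of the identity by less than~$t$. These entries
are rational functions without a pole at $t = 0$, and the matrix specializes
there to the identity. This recovers the parametrized form of near-identity
realizability used in~\cite[Section~5]{Boege}.
\end{remark}

Like the original theorem, our argument concerns elementary statements
$(ij|K)$. It does not address the conjecture in~\cite[Section~7]{Boege} on pairs
of statements whose endpoints are sets of variables.

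\end{document}
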